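# Scattering and sharp integrated decay for Dirac fields near extreme rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic completeness for Dirac fields of arbitrary mass and charge outside every Kerr–Newman or Kerr–Newman–de Sitter black hole, extreme or not, and we identify the wave operators at the horizons with traces. In the extreme case we make the theory quantitative, uniformly in all angular modes (for massless fields if $\Lambda=0$). Integrated local decay holds with the weight $\langle r^*\rangle^{-3/4}$ and the loss of the square root of a logarithm of the angular momentum. On extreme Kerr and on every extreme Kerr–de Sitter black hole, both the exponent and the loss are optimal.

## 1. Introduction

The conserved charge of a Dirac field is positive, so its scattering by a rotating black hole can be studied by spectral methods. For non-degenerate horizons, asymptotic completeness is due to Häfner and Nicolas [16] for massless fields on Kerr, to Daudé [9] on Kerr–Newman (see also Batic [2]), and to Daudé and Nicoleau [10] for massless fields on Kerr–Newman–de Sitter. On extreme Kerr, Schmid [20] found bound states, and Batic and Schmid [3] gave an integral representation of the propagator.

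The closest work to ours is that of Borthwick [5]. Using Mourre theory and a Dollard modification, one azimuthal mode at a time, he proves asymptotic completeness for massive neutral fields on extreme Kerr–de Sitter. His theorem gives no bound on the time a field takes to escape, and he asks for an approach with a clearer geometric meaning.

Bounds of this kind on rotating extreme black holes have been studied mainly for scalar waves. On extreme Kerr they are known for axisymmetric waves [1] and, conditionally, for finitely many azimuthal modes [14]. The sum over all modes is described as open in [15]. Fang, Giorgi and Wan [12] treat all modes on extreme Kerr–Newman with $|a|\ll M$.

In this paper we strengthen the theorem of [5] in two ways.

- **The whole family** (Theorem 5.1). Asymptotic completeness holds for all black hole parameters with $\Lambda\ge0$, and for every mass and charge of the field. At the horizons the comparison dynamics is transport along principal null geodesics, as in [16], and it needs no further modification.

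- **Sharp bounds, uniform in all modes** (Theorem 5.2). Let the black hole be extreme, and let $\Lambda>0$ or the field be massless. If $H$ is the Hamiltonian and $\mathcal K$ the total angular momentum operator, then
$$\int_{\mathbb R}\|\langle r^*\rangle^{-3/4}e^{-itH}\psi\|^2\,dt\le C\,\|\log^{1/2}(2+|\mathcal K|)\psi\|^2 .$$
In the setting of [5], and on extreme Kerr, the longest time that a state of angular momentum at most $L$ can spend in $\{|r^*|\le R\}$ is comparable to $R^{3/2}\log L$ for $L\ge R\gg1$. For charged black holes we find the exact rotation threshold below which the critical exponent drops from $3/4$ to $1/2$.

Like [2, 3, 10, 13], we rely on Chandrasekhar's separation of variables [7]. Completeness is obtained in Section 3 from a one-dimensional inequality in the spirit of Kato's theory of smooth operators [17]. The main work is in Section 4, where we bound the radial solutions uniformly in all frequencies, including those for which the trapped set reaches the double horizon. The tools are Sonin's monotone function and the Liouville–Green invariant [19]. The importance of having a single potential barrier is familiar from [8], and logarithmic losses due to trapping appear in [21].

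### 1.1. The Kerr–Newman–de Sitter metric

The metric is
$$\frac{\Delta_r}{\Xi^2\rho^2}(dt-a\sin^2\theta\,d\varphi)^2-\frac{\rho^2}{\Delta_r}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\big((r^2+a^2)d\varphi-a\,dt\big)^2,$$
where $l^2=\Lambda/3\ge0$, $\Xi=1+a^2l^2$, $\rho^2=r^2+a^2\cos^2\theta$, and
$$\Delta_r=(r^2+a^2)(1-l^2r^2)-2Mr+Q^2,\qquad \Delta_\theta=1+a^2l^2\cos^2\theta .$$
The electromagnetic potential is $\frac{Qr}{\Xi\rho^2}(dt-a\sin^2\theta\,d\varphi)$.

We assume that this describes a black hole: $\Delta_r$ has roots $0\le r_i\le r_e$ with $r_e>0$ and, if $l>0$, a simple root $r_+>r_e$. If $l=0$ we put $r_+=\infty$. The black hole is *extreme* if $r_i=r_e$ is a double root.

We work in $r_e<r<r_+$ with the Regge–Wheeler coordinate $x=r^*\in\mathbb R$, defined by $dx=\Xi(r^2+a^2)\Delta_r^{-1}dr$. At a simple horizon $r$ converges exponentially in $x$. At a double horizon $r-r_e$ is comparable to $1/|x|$. If $l=0$, then $r=x+O(\log x)$ at infinity.

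In the extreme case we write $\varrho=r-r_e$ and $\Delta_r=\varrho^2P(r)$. Thus $P=1$ if $l=0$, and $P=l^2(r_+-r)(r+r_++2r_e)$ if $l>0$. The rotation is measured by
$$\varkappa=\frac{2|a|}{r_e\sqrt{P(r_e)}},\qquad P(r_e)=1-a^2l^2-6l^2r_e^2>0. \tag{1.1}$$
Since $r_e^2P(r_e)\le r_e^2P(0)=a^2+Q^2$, we have $\varkappa\ge2$ whenever $Q=0$. If $l=0$, then $\varkappa=2|a|/M$. The value $|a|=M/2$ also limits the horizon hierarchy of [12].

### 1.2. The Dirac equation

Consider a field of mass $m\ge0$ and charge $q$, and put $q_0=qQ/\Xi$. Express its two Weyl spinors in Carter's frame, and multiply them by $\Delta_r^{1/4}(r\mp ia\cos\theta)^{1/2}$. The equation then takes its separated form [7], [4, §§3–4]. After a constant unitary identification $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$, it reads
$$i\partial_t\psi=\Big[\sigma_3D_x+V+g\big(mr\sigma_2+\sigma_1S(i\partial_t)\big)\Big]\psi, \tag{1.2}$$
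where $D=-i\partial$ and
$$g=\frac{\sqrt{\Delta_r}}{\Xi(r^2+a^2)},\qquad V=\frac{aD_\varphi+q_0r}{r^2+a^2},$$
$$S(\omega)=\Gamma_1\Delta_\theta^{1/4}\Big(D_\theta-\frac i2\cot\theta\Big)\Delta_\theta^{1/4}+\Gamma_2\frac{\Xi}{\sqrt{\Delta_\theta}}\Big(\frac{D_\varphi}{\sin\theta}-a\omega\sin\theta\Big)+\Gamma_3\,am\cos\theta .$$
The Pauli matrices $\sigma_k$ act on the first factor. The $\Gamma_k$ are anticommuting Hermitian involutions of the second.

Write $S(\omega)=S_0-\omega B$, with $B$ bounded. Up to a bounded potential, $S_0$ is the Dirac operator of the smooth metric $\Delta_\theta^{-1}d\theta^2+\Xi^{-2}\Delta_\theta\sin^2\theta\,d\varphi^2$. It is therefore self-adjoint with compact resolvent on the space $\mathscr S$ of square integrable spinors on $S^2$.

The conserved charge is
$$\|\psi\|^2=\int_{\mathbb R}\langle\psi,(1+g\sigma_1B)\psi\rangle\,dx,\qquad \psi\in\mathscr H=L^2(\mathbb R;\mathbb C^2\otimes\mathscr S).$$
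Since $\Delta_r''\le2$, we have $\Delta_r\le(r-r_i)(r-r_e)\le r^2$. Hence $\|gB\|\le1/2$, and this norm is equivalent to the $L^2$ norm. Equation (1.2) is $i\partial_t\psi=H\psi$, with
$$H=(1+g\sigma_1B)^{-1}\big[\sigma_3D_x+V+g(mr\sigma_2+\sigma_1S_0)\big].$$
Cut-offs $\chi(x/n)$ and Friedrichs mollifiers show that $C_c^\infty$ is dense in the maximal domain of $H$. So $H$ is self-adjoint on that domain.

## 2. Analytic framework

### 2.1. Separation of variables

For $p\in\mathbb Z+\frac12$, let $\mathscr S_p$ and $\mathscr H_p$ be the subspaces on which $D_\varphi=p$, and let $V_p$ be the restriction of $V$. On $\mathscr S_p$, the family $S_0-\omega B$ is self-adjoint and holomorphic, with constant domain and compact resolvent. By Rellich's theorem [18, Theorem VII.3.9], it has an orthonormal eigenbasis depending analytically on $\omega\in\mathbb R$.

Collecting all $p$, we obtain a basis $Y_j(\omega)\in\mathscr S_{p_j}$ of $\mathscr S$, with eigenvalues $\lambda_j(\omega)$ satisfying $|\lambda_j'|\le\|B\|$. The function $e^{-i\omega t}u(x)\otimes Y_j(\omega)$ solves (1.2) exactly when
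$$\mathfrak h_{j,\omega}u:=\big[\sigma_3D_x+g(\lambda_j(\omega)\sigma_1+mr\sigma_2)+V_{p_j}-\omega\big]u=0. \tag{2.1}$$
The flux $\langle u,\sigma_3u\rangle$ of a solution is constant.

### 2.2. The asymptotic ends

We call the end $x\to+\infty$ *massive* if $l=0<m$. All other ends are called *null*.

A simple horizon has no threshold. A double horizon has the threshold $\omega_p=V_p(r_e)$. When $l=0$, infinity has the thresholds $\pm m$. Let $\mathcal E_p$ be the finite set of thresholds of the mode $p$. Away from its own thresholds, an end is *closed* if it is massive and $|\omega|<m$, and *open* otherwise.

Let $\mathbf e_\pm$ be unit vectors with $\sigma_3\mathbf e_\pm=\pm\mathbf e_\pm$, and put $\Theta(x)=\int_0^xV$. At a null end we set
$$e^\pm(x,\omega)=e^{\pm i(\omega x-\Theta_p(x))}\mathbf e_\pm .$$
At an open massive end we set
$$e^\pm(x,\omega)=e^{\pm i(\xi x+\eta\log x)}v_\pm(\omega),\qquad \xi=\operatorname{sgn}(\omega)\sqrt{\omega^2-m^2},\qquad \eta=\frac{m^2M-q_0\omega}{\xi}.$$
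Here $v_\pm$ is smooth, with $(\pm\xi\sigma_3+m\sigma_2)v_\pm=\omega v_\pm$ and $\langle v_\pm,\sigma_3v_\pm\rangle=\pm1$. It follows that $|v_\pm|^2=\omega/\xi$ and $\langle v_+,\sigma_3v_-\rangle=0$.

**Lemma 2.1.** *Fix $j$ and an end, and let $\omega$ range over a compact interval containing no threshold of that end.*

*If the end is open, every solution of (2.1) satisfies there, uniformly in $\omega$,*
$$u=c^+e^++c^-e^-+O(|x|^{-3/4})|u(0)| .$$
*The map $u(0)\mapsto(c^+,c^-)$ is an isomorphism depending continuously on $\omega$.*

*If the end is closed, there is a line of exponentially decaying solutions, depending continuously on $\omega$. All other solutions grow exponentially.*

*Proof.* Write (2.1) as $\partial_xu=\mathsf Au$. The matrix $\mathsf A$ is traceless, has a limit at the end, and satisfies $\partial_x\mathsf A=O(x^{-2})$. Moreover
$$\mathsf A^2=\nu^2:=g^2(\lambda_j^2+m^2r^2)-(\omega-V_p)^2,$$
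and this has a non-zero limit. Diagonalising $\mathsf A$ for large $|x|$ gives a system with matrix $\operatorname{diag}(\nu,-\nu)+O(x^{-2})$, where $\nu$ is either imaginary, or real of constant sign.

By Levinson's theorem [11, Theorem 1.3.1], such a system has solutions $e^{\pm\int\nu}(\mathbf e_\pm+o(1))$. The oscillating and the decaying ones solve Volterra equations from the end. They are therefore continuous in $\omega$, with relative error $O(1/|x|)$. Finally, for a suitable choice of sign, $\nu=i(\omega-V_p)+O(x^{-2})$ at a null end, and $\nu=i(\xi+\eta/x)+O(x^{-2}\log x)$ at an open massive end. ∎

For $\omega\notin\mathcal E_{p_j}$ and a bounded solution $u$, put
$$c^{\rm out}=\big(c^-(-\infty),c^+(+\infty)\big),\qquad c^{\rm in}=\big(c^+(-\infty),c^-(+\infty)\big),$$
omitting the second entries at a closed end. Constancy of the flux gives $|c^{\rm out}|=|c^{\rm in}|$. So $u\mapsto c^{\rm out}$ is injective on bounded solutions, and it is bijective by counting dimensions.

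### 2.3. The comparison dynamics

We use the convention $\phi(t)=(2\pi)^{-1/2}\int e^{-i\omega t}\hat\phi(\omega)\,d\omega$. At a null end $x\to\pm\infty$, let $\mathscr X_\pm=L^2(\mathbb R;\mathscr S)$ and
$$U_\pm(t)\phi=e^{\mp i\Theta(x)}\,\mathbf e_\pm\otimes\phi(t\mp x).$$
At a massive end, let $\mathscr X_+$ be the subspace on which $\hat\phi=0$ in $(-m,m)$. For $t>0$ we use there the Dollard dynamics
$$U_+(t)\phi=\frac1{\sqrt{2\pi}}\int e^{i(\xi x-\omega t+\eta\log(t\xi/\omega))}\,v_+(\omega)\otimes\hat\phi(\omega)\,d\omega .$$

Each $U_\pm(t)$ is an isometry into $L^2$. As $t\to+\infty$, the mass of $U_\pm(t)\phi$ escapes to $\pm\infty$; at a massive end this follows from non-stationary phase and density. Since $g\to0$ at both ends,
$$\lim_{t\to+\infty}\|U_-(t)\phi_-+U_+(t)\phi_+\|^2=\|\phi_-\|^2+\|\phi_+\|^2. \tag{2.2}$$

## 3. Wave operators

### 3.1. Existence

A *wave packet* is a finite sum
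$$\psi(t)=\frac1{\sqrt{2\pi}}\sum_j\int e^{-i\omega t}u_j(\omega,x)\otimes Y_j(\omega)\,d\omega ,$$
where $u_j(\omega,\cdot)$ is a bounded solution of (2.1), and $u_j(\cdot,0)$ is in $L^2$ with compact support in $\mathbb R\setminus\mathcal E_{p_j}$. Its *radiation fields* $\phi_\pm$ are defined by
$$(\hat\phi_-,\hat\phi_+)(\omega)=\sum_jc_j^{\rm out}(\omega)\,Y_j(\omega).$$
By Section 2.2, these pairs form a dense subspace of $\mathscr X_-\oplus\mathscr X_+$.

**Proposition 3.1.** *Every wave packet satisfies $\psi(0)\in\mathscr H$, $\psi(t)=e^{-itH}\psi(0)$, and*
$$\lim_{t\to+\infty}\|\psi(t)-U_-(t)\phi_--U_+(t)\phi_+\|=0. \tag{3.1}$$

*Proof.* It suffices to treat one $j$ and one compact interval $\mathcal I$ of frequencies. Fix a large $x_0$. By Lemma 2.1, $u_j$ is the sum of its leading terms, restricted to $|x|>x_0$, and of a remainder in $L^1(\mathcal I;L^2_x)$. By the Riemann–Lebesgue lemma, the contribution of the remainder tends to $0$ in $\mathscr H$.

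At a null end $\pm\infty$, the outgoing term contributes $\mathbf 1_{\pm x>x_0}U_\pm(t)\phi_\pm$. The incoming term contributes, up to a unitary factor, $\mathbf 1_{\pm x>x_0}\tilde\phi(t\pm x)$ for some $\tilde\phi\in L^2$. This tends to $0$.

At an open massive end we must study
$$T_t^\pm c=\mathbf 1_{x>x_0}\int_{\mathcal I}e^{-i\omega t\pm i(\xi x+\eta\log x)}c(\omega)\,d\omega .$$
Note that $\xi'=\omega/\xi\ge1$ and $|\log(x/x')|\le|x-x'|/x_0$. After a smooth cut-off in $\omega$ is inserted, two integrations by parts bound the kernel of $T_t^\pm(T_t^\pm)^*$ by $C\langle x-x'\rangle^{-2}$. So $T^\pm_t$ is bounded on $L^2$ uniformly in $t$, and we may take $c\in C_c^\infty$.

One integration by parts then gives $T_t^-c=O((t+x)^{-1})$. Outside a region $t/C\le x\le Ct$, both $T_t^+c$ and the corresponding Dollard integral are $O((t+|x|)^{-1})$. Inside this region their difference is
$$\int e^{i(\xi x-\omega t)}\,t^{i\eta}\big[(x/t)^{i\eta}-(\xi/\omega)^{i\eta}\big]c\,d\omega .$$
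The bracket is $\xi'x/t-1$ times a smooth function of $(x/t,\omega)$, so an integration by parts bounds the integral by $Ct^{-1}\log t$. All these errors tend to $0$ in $L^2_x$. This proves (3.1).

The same bounds apply to $\omega^nu_j$, so $\psi\in C^1(\mathbb R;\mathscr H)$. As $\psi$ solves (1.2), it takes values in the maximal domain of $H$ and equals $e^{-itH}\psi(0)$. ∎

By (2.2), the map $(\phi_-,\phi_+)\mapsto\psi(0)$ extends to an isometry $\Omega:\mathscr X_-\oplus\mathscr X_+\to\mathscr H$, for which (3.1) still holds. It intertwines translations with $e^{-itH}$. Its range therefore lies in the absolutely continuous subspace $\mathscr H_{\rm ac}$.

### 3.2. Completeness

**Proposition 3.2.** *If $\psi\in\mathscr H_p$ and $\chi\in C_c^\infty(\mathbb R\setminus\mathcal E_p)$, then $\chi(H)\psi\in\operatorname{Ran}\Omega$.*

*Proof.* We may assume that $\chi$ is supported in a compact interval $\mathcal I$ disjoint from $\mathcal E_p$. Fix $j$ with $p_j=p$.

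Let $\Phi$ be the fundamental matrix of (2.1) with $\Phi(0)=1$. It has determinant one. The black hole end is open, so $\Phi$ and $\Phi^{-1}$ are bounded on $\mathcal I\times(-\infty,R]$. Integrating the derivative of $|\Phi^{-1}u|^2$ from $-\infty$ gives
$$\sup_{x\le R}|u(x)|^2\le C_{j,R}\,\|u\|_{L^2}\|\mathfrak h_{j,\omega}u\|_{L^2},\qquad u\in H^1(\mathbb R),\ \omega\in\mathcal I. \tag{3.2}$$

Put $\psi^\epsilon(t)=e^{-\epsilon|t|}e^{-itH}\psi$. By Plancherel's theorem, $\hat\psi^\epsilon$ and $(H-\omega)\hat\psi^\epsilon$ have norms $\epsilon^{-1/2}\|\psi\|$ and $\epsilon^{1/2}\|\psi\|$ in $L^2(d\omega;\mathscr H)$. The function $u_j^\epsilon=\langle Y_j(\omega),\hat\psi^\epsilon(\omega)\rangle_{\mathscr S}$ satisfies
$$\mathfrak h_{j,\omega}u_j^\epsilon=\big\langle Y_j,(1+g\sigma_1B)(H-\omega)\hat\psi^\epsilon\big\rangle_{\mathscr S}.$$
By (3.2) and the Cauchy–Schwarz inequality, $u_j^\epsilon$ is bounded in $L^2(\mathcal I;H^1(-R,R))$ for each $R$. Along a subsequence, and for all $j$, it converges weakly to some $u_j$ solving (2.1) for almost every $\omega$.

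These solutions are bounded in $x$. This needs proof only at a closed end. Let $v$ be the decaying solution there, with $|v(0)|=1$. Integration over $(0,\infty)$ gives
$$|\langle v(0),\sigma_3u_j^\epsilon(0)\rangle|\le C\|\mathfrak h_{j,\omega}u_j^\epsilon\|_{L^2}.$$
Hence $\langle v,\sigma_3u_j\rangle=0$. Since also $\langle v,\sigma_3v\rangle=0$, the solution $u_j$ is a multiple of $v$.

Now take $f\in C_c^\infty(\mathbb R)$ with $f(0)=1$, and define on $\mathscr S_p$
$$k_n(t)=\frac1{2\pi}\int e^{i\omega t}\chi(\omega)f(S(\omega)/n)\,d\omega .$$
Fourier inversion for $f$ and Duhamel's formula show that the first two $\omega$-derivatives of $f(S(\omega)/n)$ are bounded uniformly in $n\ge1$. Thus $\|k_n(t)\|\le C\langle t\rangle^{-2}$. We have
$$\int k_n(t)\psi^\epsilon(t)\,dt=\frac1{\sqrt{2\pi}}\sum_j\int\chi\,f(\lambda_j/n)\,u_j^\epsilon\otimes Y_j\,d\omega,$$
and the sum is finite. Letting $\epsilon\to0$ shows that $\int k_n(t)e^{-itH}\psi\,dt$ is the initial value of a wave packet. As $n\to\infty$, this vector tends to $\chi(H)\psi$ by dominated convergence. The range of $\Omega$ is closed, so the result follows. ∎

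## 4. Uniform estimates for the radial system

In this section the black hole is extreme, and $l>0$ or $m=0$. The constants implicit in $\lesssim$ and $\asymp$ depend only on the black hole, $m$ and $q$. We write $\lambda=\lambda_j(\omega)$ and $p=p_j$.

### 4.1. A real form of the system

Let $\lambda+imr=be^{i\vartheta}$ with $b\ge0$. If $b\equiv0$ then $|u|$ is constant, so we assume $b>0$. Put
$$\tilde u=e^{i\vartheta\sigma_3/2}u,\qquad y=\frac{\tilde u_1+\tilde u_2}{\sqrt2},\qquad z=\frac{i(\tilde u_1-\tilde u_2)}{\sqrt2},\qquad d\tau=2bg\,dx .$$
With a dot for $d/d\tau$, equation (2.1) becomes
$$\dot y=\tfrac12(1+F)z,\qquad \dot z=\tfrac12(1-F)y, \tag{4.1}$$
where
$$F=\frac{K}{b\sqrt{\Delta_r}}+\frac{\lambda m\sqrt{\Delta_r}}{2b^3},\qquad K=\Xi\big(\omega(r^2+a^2)-ap-q_0r\big).$$
Exchanging $y$ and $z$ changes the sign of $F$. Discarding at most two values of $\omega$ for each $p$, we may assume that $|F|\to\infty$ at both ends.

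We also use the coordinate $s=\log\frac{\varrho}{r_+-r}$ if $l>0$, and $s=\log\varrho$ if $l=0$. From now on a prime denotes $d/ds$. Put
$$w=\min(1,e^s),\qquad \mu=d\tau/ds .$$
Then $\mu\asymp b\min(1,e^{-s/2})$ if $l>0$, and $\mu=2|\lambda|$ if $l=0$. For $s\le0$ we have $dx/ds\asymp\langle x\rangle\asymp1/w$. For $s\ge0$ we have $dx/ds\asymp1$ if $l>0$, and $dx/ds\asymp e^s$ if $l=0$.

The system (4.1) is real, so it suffices to estimate real solutions. For these, put $N=y^2+z^2=|u|^2$ and $Z=2yz$. Where $F>1$, put also
$$\gamma=\sqrt{\frac{F-1}{F+1}},\qquad I=\gamma y^2+\gamma^{-1}z^2,\qquad E=(F-1)y^2+(F+1)z^2,\qquad h=\frac{\dot F}{(F^2-1)^{3/2}} .$$
Direct computation gives
$$\dot N=Z,\qquad \dot Z=(1+F)z^2+(1-F)y^2,\qquad \dot E=\dot FN,\qquad \frac{d}{d\tau}(I+hZ)=\dot hZ. \tag{4.2}$$

**Lemma 4.1.**

(a) *$|N'|\le\mu N$. On an interval where $|F|\le1$, $Z$ is non-decreasing and $N$ is convex in $\tau$.*

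(b) *The set $\{|F|\ge2\}$ has a bounded number of components. On each of them $N$ varies by at most a bounded factor.*

(c) *On an interval where $F>1$ and $|h|\le1/2$, $I$ varies by at most a bounded factor.*

*Proof.* Part (a) follows from (4.2). The functions $F^2$ and $h^2$ are rational in $r$, of bounded degree, so they have a bounded number of intervals of monotonicity. For (b), use $|d\log I|\le|d\log\gamma|$, and $I\asymp N$ where $F\ge2$. For (c), the bound $|Z|\le I$ and (4.2) give $|d\log(I+hZ)|\le2|dh|$. ∎

For the rest of Section 4 we normalise the solution by $N(-\infty)+N(+\infty)\le1$.

### 4.2. Bounded angular eigenvalues

**Proposition 4.2.** *For every $\lambda_0$ there is $C$ such that $N\le C\log^2(2+|x|)$ whenever $|\lambda|\le\lambda_0$.*

*Proof.* Here $\mu\lesssim1$. If $l>0$, then $\int_0^\infty\mu\,ds\lesssim1$, so $N\lesssim1$ for $s\ge0$, and in that case we consider only $s\le0$. By Lemma 4.1(a) and (b), $N$ varies by a bounded factor on any interval in which $\{|F|\le2\}$ has bounded $s$-measure.

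Put $k=(r_e^2+a^2)(\omega-\omega_p)$. On $\{|F|\le2\}$ we have $|K|\lesssim\varrho$, that is,
$$|\omega(\varrho+2r_e)+k/\varrho|\lesssim1. \tag{4.3}$$
If $|\omega|$ is large, the two terms are comparable in size. This confines $s$ to an interval of bounded length, so $N\lesssim1$ everywhere.

Suppose now that $|\omega|\lesssim1$. Let $\Sigma$ be the possibly empty interval $[\log|k|,0]$ if $l>0$, and $[\log|k|,-\log|\omega|]$ if $l=0$. Outside $\Sigma$, one of $|\omega|\varrho$ and $|k|/\varrho$ is $\gtrsim1$. Under (4.3), either that term is $\asymp1$ or the two terms are comparable. Each possibility confines $s$ to an interval of bounded length. Hence $N\lesssim1$ outside the interior of $\Sigma$.

On $\Sigma$, let $\mathsf t$ be the distance to the endpoints. There are bounded constants $\mathsf b\ge0$ and $\mathsf f$ with $\mu/2=\mathsf b+O(e^{-\mathsf t})$ and $\mu F/2=\mathsf f+O(e^{-\mathsf t})$. So $X=(y,z)$ satisfies
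$$X'=(\mathsf A_0+O(e^{-\mathsf t}))X,\qquad \mathsf A_0^2=\mathsf b^2-\mathsf f^2 .$$
Let $\nu=\max(\mathsf b^2-\mathsf f^2,0)^{1/2}$ and $\mathsf t_1=C_0/\nu\in(0,\infty]$, with $C_0$ large.

For $\mathsf t\le\mathsf t_1$ we have $\|e^{\pm\mathsf t\mathsf A_0}\|\lesssim1+\mathsf t$. Duhamel's formula and Grönwall's lemma, applied from the nearest endpoint, give $|X|\lesssim1+\mathsf t$ there. For $\mathsf t\ge\mathsf t_1$, the errors $O(e^{-\mathsf t})$ are smaller than $\mathsf b-|\mathsf f|\gtrsim\nu^2$. So $|F|\le1$ there, and convexity gives $N\lesssim(1+\mathsf t_1)^2$. Thus
$$N\lesssim(1+\min(\mathsf t,\mathsf t_1))^2\quad\text{on }\Sigma .$$
This suffices when $\mathsf t\le|s|+C$. That inequality holds if $l>0$. It also holds if $l=0$ and $\omega_p\neq0$: the numbers $\omega_p$ have no accumulation point, so $\max(|k|,|\omega|)\gtrsim1$.

There remains the case $l=\omega_p=0$. Then $|k|\asymp|\omega|\lesssim e^{-\mathsf t}$ on $\Sigma$. We may therefore take $\mathsf b=|\lambda_j(0)|$ and $\mathsf f=-q_0$, and only finitely many matrices $\mathsf A_0$ occur.

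- If $\mathsf b<|\mathsf f|$, the group $e^{s\mathsf A_0}$ is bounded, and Grönwall's lemma gives $N\lesssim1$.
- If $\mathsf b>|\mathsf f|$, then $\mathsf t_1\lesssim1$, so again $N\lesssim1$.
- If $\mathsf b=|\mathsf f|$, apply Duhamel's formula from the midpoint of $\Sigma$. It shows that $X$ is an affine function of $s$, up to an error $O(\int_0^\infty(1+\mathsf t)^2e^{-\mathsf t}d\mathsf t)=O(1)$. As $X$ is bounded at both endpoints, it is bounded on $\Sigma$. ∎

### 4.3. The potential barrier

From now on $|\lambda|\ge\lambda_0$, with $\lambda_0$ large. Put $f_1=(r^2-r_e^2)/\sqrt{\Delta_r}$. Put $f_2=(r_+^2-r^2)/\sqrt{\Delta_r}$ if $l>0$, and $f_2=1/\varrho$ if $l=0$.

Adding $qQ\varrho(r_+-r)/(r_e+r_+)$ to $K$, or $qQ\varrho$ if $l=0$, gives an even polynomial in $r$. Therefore
$$F=\frac{|\lambda|}{b}(\alpha f_1+\beta f_2)+\frac{f_3}{|\lambda|},\qquad |f_3|\lesssim1,\quad |f_3'|+|f_3''|\lesssim w. \tag{4.4}$$
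Here $\alpha,\beta\ne0$ and, for a fixed constant $c_0>0$,
$$\beta=c_0\frac{\omega-\omega_p}{|\lambda|},\qquad \alpha=\frac{\Xi\omega}{|\lambda|}+O\big(|\beta|+|\lambda|^{-1}\big). \tag{4.5}$$
The factor $|\lambda|/b$ is $1+O(\lambda^{-2})$, and its first two derivatives are $O(w\lambda^{-2})$.

If $l=0$, then $f_1'=e^s$ and $f_2'=-e^{-s}$. If $l>0$, one computes
$$\frac{df_1}{dr}=\frac{l^2(r_++r_e)^2}{P^{3/2}},\qquad -\frac{f_2'}{f_1'}=\frac{(r_++3r_e)e^{-2s}+2r_+e^{-s}}{r_++r_e}.$$
In both cases
$$f_1'\asymp wf_1,\qquad -f_2'\asymp f_2,\qquad |f_i''|\lesssim|f_i'|\ \ (i=1,2),\qquad 1\le\big(\log|f_1'/f_2'|\big)'\le2. \tag{4.6}$$

Let $G_1=|\alpha f_1'|$, $G_2=|\beta f_2'|$ and $G=G_1+G_2$. These functions, like $w$ and $\mu$, vary by bounded factors on unit intervals. Moreover $G_2(s+\mathsf t)\lesssim e^{-c\mathsf t}G_2(s)$ for $\mathsf t\ge0$.

**Lemma 4.3.** *There are $s_-\le s_+$ and $s_0\in[s_-,s_+]\cup\{-\infty\}$ such that, with*
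$$\mathsf d=\min(1,|s-s_0|),\qquad \delta=\min(1,|s-s_-|,|s-s_+|),$$
*the following hold.*

(i) *$|F|$ decreases on $(-\infty,s_-)$, increases on $(s_+,\infty)$, and exceeds $1$ on both half-lines. On $(s_-,s_+)$ we have $|F|\le1$.*

(ii) *On $\{|F|\ge1/2\}$ we have $|F'|\asymp G\mathsf d$ and $G\gtrsim w$.*

(iii) *$\big||F|-1\big|\gtrsim w\delta^2$ everywhere.*

(iv) *$G_2(s_-)\gtrsim w(s_+)$.*

*Proof.* By symmetry we may assume $\alpha>0$. Where $|F|\ge1/2$ we have $\alpha f_1+|\beta|f_2\gtrsim1$, so $G\gtrsim w$ by (4.6). Within distance $2$ of this set, (4.4) therefore gives
$$\frac{F'}G=\frac{G_1-\operatorname{sgn}(\beta)G_2}{G}+O(|\lambda|^{-1})\quad\text{in the } C^1\text{ norm}. \tag{4.7}$$

If $\beta<0$, the main term equals $1$. So $F$ runs from $-\infty$ to $+\infty$ and increases wherever $|F|\ge1/2$. We take $s_0=-\infty$ and define $s_\pm$ by $F(s_\pm)=\pm1$.

If $\beta>0$, then $F>-1/2$, and the main term is $\tanh(\frac12\log(G_1/G_2))$. By (4.6) it has a single zero $s_*$, where its derivative is at least $1/2$. If $s_*$ is within distance $1$ of $\{F\ge1/2\}$, let $s_0=s_*+O(|\lambda|^{-1})$ be the zero of $F'$ provided by (4.7). Otherwise let $s_0=s_*$. On $\{F\ge1/2\}$, the derivative $F'$ then has size $G\mathsf d$ and the sign of $s-s_0$. If $F(s_0)<1$, we take for $s_\pm$ the two solutions of $F=1$. If $F(s_0)\ge1$, we take $s_\pm=s_0$. This proves (i) and (ii).

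For (iii) we may assume $|F(s)|\ge1/2$. Move from $s$ in the direction in which $\big||F|-1\big|$ decreases. It keeps decreasing until $s_-$ or $s_+$ is reached. Integrating (ii) over a length $\delta$ gives (iii).

For (iv), if $\beta<0$, then $F(s_-)=-1$ forces $G_2(s_-)\gtrsim1$. Let $\beta>0$, so that $G\asymp G_2$ on $s\le s_0$. If $s_+\le s_0+1$, then
$$G_2(s_-)\gtrsim G_2(s_0)\asymp G(s_+)\gtrsim w(s_+).$$
Otherwise put $\tilde F=\max(F,1/2)$. By (iii) and (ii),
$$w(s_+)\lesssim1-\tilde F(s_+-\tfrac12)\le1-\tilde F(s_0)\lesssim\int_{s_-}^{s_0}G_2\,ds\lesssim G_2(s_-). \qquad ∎$$

In particular, Lemma 4.1(b) gives $N\lesssim1$ on $\{|F|\ge2\}$.

### 4.4. Large angular eigenvalues

We first bound $Z$, which does not grow at a turning point as $N$ does. Put
$$\mathcal L(s)=\log\Big(2+\frac1{\lambda^2w(s)}\Big).$$
This function is non-increasing.

**Lemma 4.4.** *We have $|Z|\lesssim\mathcal L$ everywhere.*

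*Proof.* We show that $|Z(s)|\lesssim\mathcal L(s)$ for $s>s_+$, and that $|Z(s)|\lesssim\mathcal L(s_+)$ for $s<s_-$. This suffices, because $Z$ is monotone on $[s_-,s_+]$.

Fix one of the two half-lines. We may assume $F>1$ on it. Travel inwards from its infinite end, so that $F$ decreases. Let $s_1$ be the first point where $F\le2$ and $|h|\ge1/2$. Up to $s_1$, or on the whole half-line if there is no such point, Lemma 4.1 gives $|Z|\le I\lesssim1$.

Let $s$ lie beyond $s_1$. Put $\gamma_1=\gamma(s_1)$, $\mu_1=\mu(s_1)$ and $\mathsf t=|s-s_1|$. By (4.2), $E$ decreases along our path, and $E(s_1)\lesssim\gamma_1$. So $z^2\lesssim\gamma_1$ beyond $s_1$. Also $y(s_1)^2\lesssim1/\gamma_1$ and $|\dot y|\le\frac32|z|$. Hence
$$|Z(s)|\lesssim1+\gamma_1|\tau(s)-\tau(s_1)|. \tag{4.8}$$

The inequality $|h(s_1)|\ge1/2$ and Lemma 4.3(ii) give $\mu_1\gamma_1^3\lesssim G(s_1)\mathsf d(s_1)$. On the other hand, integration of (ii) gives
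$$\gamma_1^2\gtrsim F(s_1)-F(s)\gtrsim G(s_1)\,\mathsf d(s_1)\min(\mathsf t,1). \tag{4.9}$$
It follows that $\mu_1\gamma_1\min(\mathsf t,1)\lesssim1$. If $\mathsf t$ is bounded by a fixed constant, (4.8) now gives $|Z(s)|\lesssim1$.

Suppose that $\mathsf t$ is large. On the interval between $s_1$ and $s$ we have $\int w\,\mathsf d\,ds\lesssim\int|F'|\,ds\le1$. So its part in $(0,\infty)$ has bounded length, and the whole interval lies in $(-\infty,C]$, where $\mu\asymp|\lambda|$. Thus $\gamma_1\lesssim1/|\lambda|$ and $|Z(s)|\lesssim\mathsf t$. Since $\mathsf d(s_1)=1$, (4.9) also gives $G(s_1)\lesssim\lambda^{-2}$.

On the right half-line we conclude that
$$e^{\mathsf t}\asymp \frac{w(s_1)}{w(s)}\lesssim\frac1{\lambda^2w(s)}.$$
On the left half-line, Lemma 4.3(iv) gives
$$e^{c\mathsf t}\lesssim \frac{G_2(s_1)}{G_2(s_-)}\lesssim\frac1{\lambda^2w(s_+)}.$$
These are the required bounds on $\mathsf t$. ∎

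**Proposition 4.5.** *For $|\lambda|\ge\lambda_0$,*
$$N\lesssim\frac{w^{-1/2}}{\delta+|\lambda|^{-1/2}}\quad\text{if } w\ge\lambda^{-2},\qquad\qquad N\lesssim|\lambda|\,\mathcal L^2\quad\text{if } w\le\lambda^{-2}.$$

*Proof.* Let $J$ be an interval of $\tau$-length $T$ on which $|Z|\lesssim1$ and $\big||F|-1\big|\ge\epsilon$, where $0<\epsilon\le1$. We claim that
$$\min_JN\lesssim T+(\epsilon T)^{-1}. \tag{4.10}$$
The right side is at least $2\epsilon^{-1/2}$. So we may assume that $|F|\le2$ and $N\ge C\epsilon^{-1/2}$ on $J$, with $C$ large. Then one of $y^2,z^2$ is at least $N/2$ and the other is $O(1/N)$. By (4.2), $|\dot Z|\ge\epsilon N/4$ on $J$. In particular $\dot Z$ has constant sign, so $\epsilon T\min_JN\lesssim1$. This proves (4.10).

Fix $s$ with $w(s)\ge\lambda^{-2}$. If $\mu(s)\le1$, then $l>0$ and $\int_s^\infty\mu\lesssim1$, so $N(s)\lesssim1$. Otherwise $\nu=\mu(s)w(s)^{1/2}$ satisfies $1\lesssim\nu\lesssim|\lambda|$. Put
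$$\delta_*=\delta(s)+\nu^{-1/2},\qquad \mathsf t=\frac{c}{\nu\delta_*},$$
with $c$ so small that $\mathsf t\le1/10$. Note that $\delta(s)+\mathsf t\gtrsim\delta_*$.

Within distance $10\mathsf t$ of $s$ there is an interval $J$ of $s$-length $\mathsf t$ on which $\delta\gtrsim\delta(s)+\mathsf t$. By Lemmas 4.3(iii) and 4.4, (4.10) applies to $J$ with
$$T\asymp w(s)^{-1/2}/\delta_*,\qquad \epsilon\asymp w(s)\delta_*^2 .$$
Since $|\dot N|=|Z|\lesssim1$ between $J$ and $s$, we obtain $N(s)\lesssim w(s)^{-1/2}/\delta_*$. This gives the first bound.

In particular $N\lesssim|\lambda|$ at $s=-2\log|\lambda|$. Integrating $|N'|=\mu|Z|\lesssim|\lambda|\mathcal L$ from this point gives the second bound. ∎

### 4.5. Slow rotation

On $\mathscr S_p$ the coefficient of $\Gamma_2$ in $S(\omega)$ is a function $\mathsf q(\theta)$. If $a\omega\neq0$, it equals
$$\mathsf q(\theta)=\frac{\Xi\omega}{a}\,\frac{r_e^2+a^2\cos^2\theta+\epsilon_p}{\sqrt{\Delta_\theta}\,\sin\theta},\qquad \epsilon_p=O\Big(\frac{1+|\omega-\omega_p|}{|\omega|}\Big), \tag{4.11}$$
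with $\epsilon_p$ independent of $\theta$. Note also that $f_1(-\infty)=2r_e/\sqrt{P(r_e)}$.

**Proposition 4.6.** *If $\varkappa<1$ and $\lambda_0$ is large enough, then $N\lesssim(\delta+|\lambda|^{-1/2})^{-1}$ everywhere.*

*Proof.* Fix $F_*$ with $\max(\varkappa,\frac12)<F_*<1$. We claim that $G\gtrsim1$ on $\{|F|\ge F_*\}$.

If not, there are frequencies with $|\lambda|\to\infty$, and points $s$, such that $|F(s)|\ge F_*$ and $G(s)\to0$. By (4.4) and (4.6), $s\to-\infty$, $\beta\to0$, and
$$\liminf|\alpha|f_1(-\infty)\ge F_* .$$
By (4.5), $\Xi|\omega|\sim|\alpha\lambda|\to\infty$ and $\omega-\omega_p=o(\omega)$. In particular $a\ne0$ and $|p|\to\infty$.

We have $lr_e<1$ by (1.1), so $r_e^2+a^2\cos^2\theta\ge r_e^2\sqrt{\Delta_\theta}$. Then (4.11) gives
$$|\mathsf q|\ge(1-o(1))\frac{\Xi|\omega|r_e^2}{|a|\sin\theta},\qquad \partial_\theta\mathsf q=o(\mathsf q^2).$$
The smooth spinor $Y_j$ vanishes to high order at the poles. Integration by parts therefore gives
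$$(|\lambda|+|a|m)^2\ge\big\langle Y_j,(\mathsf q^2-\sqrt{\Delta_\theta}\,|\partial_\theta\mathsf q|)Y_j\big\rangle .$$
Hence $\limsup|\alpha|\le|a|/r_e^2$. This forces $F_*\le\varkappa$, a contradiction.

Parts (ii) and (iii) of Lemma 4.3 now hold with $w$ replaced by $1$ and $1/2$ replaced by $F_*$. In the proof of Lemma 4.4 we get $\int\mathsf d\,ds\lesssim1$, so $\mathsf t$ is always bounded and $|Z|\lesssim1$. The proof of the first bound of Proposition 4.5 then applies on the whole line, with $w$ replaced by $1$. ∎

## 5. The full scattering theory

### 5.1. Asymptotic completeness

**Theorem 5.1.** *Consider any black hole of Section 1.1, any $m\ge0$ and any $q\in\mathbb R$.*

1. *$H$ has no singular continuous spectrum. It has no eigenvalues unless the black hole is extreme, $\Lambda=0$ and $m>0$. In that case the only possible eigenvalue on $\mathscr H_p$ is $\omega_p$, and only if $|\omega_p|\le m$.*

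2. *There is a unique unitary operator $\mathfrak W_+:\mathscr H_{\rm ac}\to\mathscr X_-\oplus\mathscr X_+$, $\psi\mapsto(\phi_-,\phi_+)$, such that*
$$\lim_{t\to+\infty}\|e^{-itH}\psi-U_-(t)\phi_--U_+(t)\phi_+\|=0 .$$
*It carries $e^{-itH}$ to the translation $\phi\mapsto\phi(\cdot+t)$.*

*Proof.* By Proposition 3.2, $\operatorname{Ran}\Omega$ contains the spectral subspace of $\mathbb R\setminus\mathcal E_p$ in each $\mathscr H_p$. Each $\mathcal E_p$ is finite, and $\operatorname{Ran}\Omega\subset\mathscr H_{\rm ac}$. So there is no singular continuous spectrum, and $\operatorname{Ran}\Omega=\mathscr H_{\rm ac}$. We take $\mathfrak W_+=\Omega^{-1}$. Uniqueness follows from (2.2).

An eigenvector yields a non-zero $L^2$ solution of some equation (2.1). By Lemma 2.1, neither end can then be open. So the black hole is extreme, $\omega=\omega_p$, $l=0$ and $|\omega|\le m$. If $m=0$, then $\omega=\omega_p=0$, and (2.1) has constant coefficients in $s=\log\varrho$. As $dx/ds$ is bounded below, it has no non-zero solution in $L^2(dx)$. ∎

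The exceptional eigenvalues do occur [20]. The same proof applies as $t\to-\infty$, with $c^{\rm in}$ in place of $c^{\rm out}$.

*Geometric meaning.* The ingoing principal null geodesics are the curves on which $v=t+x$, $\theta$ and $\varphi+\int_0^x\frac{a\,dx}{r^2+a^2}$ are constant. The operator $e^{-i\Theta(x)}$ passes to this angle and to a gauge regular on the future black hole horizon. Let $\psi_-$ be the $\mathbf e_-$ component of the solution. Theorem 5.1 gives
$$\phi_-(v)=\lim_{t\to+\infty}e^{-i\Theta(v-t)}\psi_-(t,v-t)\quad\text{in } L^2_{\rm loc}(dv;\mathscr S).$$
So $\phi_-$ is the trace on that horizon, whether it is simple or double. Likewise, at a null end, $\phi_+$ is the trace on the cosmological horizon or on null infinity. When both ends are null, the theorem says that the characteristic problem with arbitrary $L^2$ data has a unique solution of finite charge, and that no charge is lost at timelike infinity.

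*Relation with [5].* At a double horizon,
$$\Theta_p(x)=\omega_px+c_p\log|x|+c_p'+o(1)$$
for some constants $c_p,c_p'$. On $x=-t+O(1)$ the logarithm is a Dollard phase. If $l>0$, it follows from (3.1) that $e^{itH}J(x/t)e^{-itH}$ converges strongly to $\mathfrak W_+^*(J(-1)\oplus J(1))\mathfrak W_+$ for bounded continuous $J$. For $Q=0$ we recover the main theorem of [5], up to the choice of frame, rotating coordinates and constant phases. Its Dollard modification records the logarithmic winding of the principal null geodesics around the horizon.

### 5.2. Sharp integrated decay

Assume $l>0$ or $m=0$, so that $\mathscr H_{\rm ac}=\mathscr H$. Let $\mathcal K$ be the self-adjoint operator that $\mathfrak W_+$ carries to $\hat\phi_\pm\mapsto S(\omega)\hat\phi_\pm$. Wave packets form a core for $\mathcal K$. On them it is the Carter–McLenaghan operator [6],
$$S_0-BH=(1+g\sigma_1B)^{-1}\big[S_0-B(\sigma_3D_x+V+gmr\sigma_2)\big].$$
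This first order differential operator is formally symmetric in $\mathscr H$, so it also agrees with $\mathcal K$ on $C_c^\infty$.

Define the maximal sojourn time
$$\mathcal T(R,L)=\sup\Big\{\int_{\mathbb R}\|\mathbf 1_{|x|\le R}\,e^{-itH}\psi\|^2dt\ :\ \|\psi\|=1,\ \psi\in\operatorname{Ran}\mathbf 1_{[-L,L]}(\mathcal K)\Big\}.$$

**Theorem 5.2.** *Let the black hole be extreme, with $\Lambda>0$ or $m=0$, and let $q$ be arbitrary. Consider the estimate*
$$\int_{\mathbb R}\|\langle x\rangle^{-\kappa}e^{-itH}\psi\|^2dt\le C\,\|\log^{1/2}(2+|\mathcal K|)\psi\|^2 . \tag{5.1}$$

1. *If $\varkappa\ge1$, and in particular if $Q=0$, then (5.1) holds if and only if $\kappa\ge3/4$. If $\varkappa<1$, it holds if and only if $\kappa>1/2$.*

2. *For all $R,L\ge2$ we have $\mathcal T(R,L)\le CR^{3/2}\log L$.*

3. *If $\varkappa>1$, there are $c,R_0>0$ such that $\mathcal T(R,L)\ge cR^{3/2}\log L$ for all $L\ge R\ge R_0$. If $\varkappa=1$, the same bound holds for $R\ge R_0$ and $L\ge L_0(R)$.*

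By part 3, when $\varkappa\ge1$ the logarithm in (5.1) cannot be replaced by any function that is $o(\log)$, whatever the value of $\kappa$.

*Proof of the upper bounds.* For a wave packet and a weight $W(x)\ge0$, Plancherel's theorem gives
$$\int_{\mathbb R}\|W^{1/2}\psi(t)\|^2dt\asymp\sum_j\iint W|u_j|^2\,dx\,d\omega,\qquad \|f(\mathcal K)\psi\|^2=\sum_j\int|f(\lambda_j)|^2|c_j^{\rm out}|^2d\omega. \tag{5.2}$$
Also $|u_j(-\infty)|^2+|u_j(+\infty)|^2=2|c_j^{\rm out}|^2$. By truncation in $(j,\omega)$ and Fatou's lemma, it suffices to bound $\int WN\,dx$ for the normalised solutions of Section 4. Proposition 4.2 does this for $|\lambda|\le\lambda_0$.

Let $|\lambda|\ge\lambda_0$. Proposition 4.5 gives
$$\int_{s}^{s+1}N\lesssim w(s)^{-1/2}\log|\lambda|\quad\text{for every } s. \tag{5.3}$$
Multiplying by $dx/ds$ and summing over $|x|\le R$ proves part 2.

The same bound shows that $s\ge0$ contributes $O(\log|\lambda|)$ to $\int\langle x\rangle^{-3/2}N\,dx$. The contribution of $s\le0$ is comparable to
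$$\int_{-\infty}^0w^{1/2}N\,ds\lesssim\int_{-2\log|\lambda|}^0\frac{ds}{\delta+|\lambda|^{-1/2}}+\int_{-\infty}^{-2\log|\lambda|}|\lambda|e^{s/2}\mathcal L^2\,ds\lesssim\log|\lambda| .$$
This proves (5.1) for $\kappa=3/4$. If $\varkappa<1$, Proposition 4.6 removes the factor $w^{-1/2}$ from (5.3), and (5.1) follows for all $\kappa>1/2$.

*Proof of part 3.* We construct a frequency that passes just above the top of a barrier located at $|x|\asymp R$. Put $\varepsilon=A/R$. The constants $C_1,C_2$ below, then $A$, then $R_0$, are chosen large in this order. Note that $\varepsilon L\ge A$.

Choose $p$ so that
$$\lambda_c:=\Xi\,\omega_pf_1(-\infty)\in[L/4,L/2],$$
and put $\lambda_*=(1+\varepsilon)\lambda_c$. At $\omega=\omega_p$, (4.11) gives $|\mathsf q(\pi/2)|=\lambda_c/\varkappa+O(1)$. If $\varkappa>1$, then $|\mathsf q|\le(1-c)\lambda_*$ on a fixed interval around $\pi/2$.

Let $\chi$ be a fixed bump function in that interval, and put $\zeta=(\lambda_*^2-\mathsf q^2)^{1/2}$. Let $v(\theta)$ be a unit eigenvector of $\zeta\Gamma_1+\mathsf q\Gamma_2$ for the eigenvalue $\lambda_*$, chosen with bounded derivative. The spinor
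$$Y=\chi\, v\,\exp\Big(ip\varphi+i\int\zeta\Delta_\theta^{-1/2}d\theta\Big)$$
satisfies $\|(S(\omega_p)-\lambda_*)Y\|\lesssim\|Y\|$. So some $j$ with $p_j=p$ has $\lambda_j(\omega_p)=\lambda_*+O(1)$.

If $\varkappa=1$, the same construction works on an interval depending on $\varepsilon$. The constant in this $O(1)$ then depends on $R$. It enters only the error term of (5.4) below, which is still small for $L\ge L_0(R)$.

Now let $\omega=(1+\varsigma)\omega_p$ with $0<\varsigma\le C_1\varepsilon^2$, and let $\lambda=\lambda_j(\omega)$. Since $\lambda_j$ is uniformly Lipschitz, (4.5) gives
$$\beta\asymp\varsigma,\qquad \alpha f_1(-\infty)=1-\varepsilon+O(L^{-1}+C_1\varepsilon^2).$$
For $s\le0$ we have $f_1-f_1(-\infty)\asymp e^s$ and $f_2\asymp e^{-s}$. Hence $e^{s_0}\asymp\sqrt\varsigma$, and
$$\min F=1-\varepsilon+\Upsilon+O(L^{-1}+C_1\varepsilon^2),\qquad \Upsilon\asymp\sqrt\varsigma. \tag{5.4}$$
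With our choice of constants the error is at most $\varepsilon/2$. So $\min F<1$ for small $\varsigma$, and $\min F>1+\varepsilon$ for $\varsigma=C_1\varepsilon^2$. By continuity we can choose $\varsigma$ so that
$$\min F=1+\epsilon_0,\qquad \epsilon_0=C_2\varepsilon^{1/2}/L\le\varepsilon .$$
Then $\Upsilon\asymp\varepsilon$ and $e^{s_0}\asymp\varepsilon$, with constants independent of $A$ and $C_2$. For large $A$, the region $|s-s_0|\le1$ lies in $|x|\le R$.

On $\{F\le2\}$ we have $\mu\asymp L$, $G\gtrsim G(s_0)\asymp\varepsilon$, and $F-1\gtrsim\epsilon_0+G\mathsf d^2$. Treating $\mathsf d<1$ and $\mathsf d=1$ separately, we find
$$|h|\lesssim\frac{G^{1/2}}{L(\epsilon_0+G\mathsf d^2)}\lesssim\frac1{C_2}+\frac1{L\varepsilon^{1/2}} .$$
Thus $|h|\le1/2$ on this set.

Take the solution $u$ with $c^-(-\infty)=1$ and $c^+(-\infty)=0$. Lemma 4.1, applied to the real and imaginary parts of $(y,z)$, gives $I\lesssim1$ on the whole line. So $|c^{\rm out}|\lesssim1$ and $|z|^2\lesssim\gamma$. Conservation of the flux gives $1=|\langle u,\sigma_3u\rangle|\le2|y||z|$. Consequently
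$$|u|^2\gtrsim\gamma^{-1}\gtrsim\big(\epsilon_0+\varepsilon|s-s_0|^2\big)^{-1/2}\quad\text{for } |s-s_0|\le1 .$$
There $dx/ds\asymp1/\varepsilon$. Since $\varepsilon/\epsilon_0\ge L^{1/2}/C_2$, we obtain
$$\int_{-R}^R|u|^2dx\gtrsim\varepsilon^{-3/2}\log(\varepsilon/\epsilon_0)\gtrsim R^{3/2}\log L .$$
Finally $|\lambda_j(\omega)|<L$, and $u$ depends continuously on $\omega$. Applying (5.2) to wave packets in the mode $j$ concentrated near $\omega$ proves part 3.

*Necessity in part 1.* Estimate (5.1) implies $\mathcal T(R,L)\lesssim R^{2\kappa}\log L$ when $\kappa\ge0$. If $\varkappa\ge1$, part 3 then forces $\kappa\ge3/4$. For any $\varkappa$ and any $\psi\neq0$, Theorem 5.1 gives $\|\langle x\rangle^{-1/2}e^{-itH}\psi\|^2\ge c_\psi/t$ for large $t$. So (5.1) fails for $\kappa\le1/2$. ∎

## 6. Conclusion

A double horizon does not obstruct asymptotic completeness, and its long-range effect is absorbed by the principal null congruence. Its influence appears in the quantitative theory. When $\varkappa\ge1$, barriers trap high frequencies arbitrarily close to the horizon. A field can then stay within Regge–Wheeler distance $R$ for a time $R^{3/2}\log L$, and no longer.

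Our proofs use exact separability. Unlike the Mourre theory of [5], they say nothing about non-separable perturbations. They also use the positivity of the Dirac charge, so the corresponding problem for scalar waves on extreme Kerr is not settled here.
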